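\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\en}[1]{\langle #1\rangle}

\title{Ears and intervals in the weak order on monotone triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamaker and Reiner proved that linear extensions of the weak order on monotone triangles shell Terwilliger's poset. We show that one of these shellings breaks up into a convex ear decomposition whose ears are Bier balls, and that every rank selection of every interval of the poset has such a decomposition. In particular the poset is doubly Cohen--Macaulay. Its flag $h$-vector increases with the rank set.

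The intervals of the weak order itself were conjectured to be contractible or spherical. We show that they realize the homotopy type of every finite simplicial complex. We also show that comparison in the weak order is NP-complete, and that any description of it by inclusion of inversion sets needs sets of exponential size.
\end{abstract}

\maketitle

\section{Introduction}

Let $I=\{i_1<\dots<i_k\}$ and $J=\{j_1<\dots<j_{k+1}\}$ be subsets of $[n]=\{1,\dots,n\}$. Then $J$ \emph{interlaces} $I$ if $j_1\le i_1\le j_2\le\dots\le i_k\le j_{k+1}$. These relations are the covers of Terwilliger's poset $\Phi_n$ \cite{Te}. Its maximal chains $T=(T_0,\dots,T_n)$ are the \emph{monotone triangles} of size $n$. They form a set $\MT_n$ that is in bijection with the $n\times n$ alternating sign matrices, and that contains $\symm_n$ as the chains increasing under inclusion. Write $\Delta_n$ for the order complex of $\Phi_n\setminus\{\varnothing,[n]\}$, so that $\MT_n$ indexes the facets of $\Delta_n$.

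Comparing triangles entry by entry gives the \emph{Bruhat order} on $\MT_n$, a distributive lattice \cite{LS}. Hamaker and Reiner \cite{HR} defined $T\pi_k$ by lowering the row $T_k$ as far as the other rows allow, and showed that $\pi_1,\dots,\pi_{n-1}$ generate an action of the $0$-Hecke monoid. The \emph{weak order} has $T'\le_W T$ when $T'$ is in the orbit of $T$, and the \emph{descent set} is $\Des(T)=\{k:T\pi_k\ne T\}$. Their main result \cite[Thm.~1.1]{HR} says that every linear extension of $\le_W$ shells $\Delta_n$. It follows that the flag $h$-vector of $\Phi_n$ is given by $h_S=\#\{T:\Des(T)=S\}$. Escobar, Klein and Weigandt \cite{EKW1,EKW2} have since related the weak order to ASM varieties, and Defant \cite{De} has extended the shelling theorem to the MacNeille completion of the Bruhat order of any finite Coxeter group.

Our first goal is a stronger conclusion than shellability. Following Chari \cite{Ch}, a \emph{convex ear decomposition} of a pure $(d-1)$-dimensional complex expresses it as a union $E_1\cup\dots\cup E_N$ of subcomplexes such that
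\begin{itemize}
\item $E_1$ is the boundary of a simplicial $d$-polytope;
\item for $i\ge2$, the ear $E_i$ is a $(d-1)$-ball in the boundary of a simplicial $d$-polytope;
\item for $i\ge 2$, one has $E_i\cap(E_1\cup\dots\cup E_{i-1})=\partial E_i$.
\end{itemize}
The polytopes here will all be cross-polytopes. The facets of the $d$-dimensional cross-polytope are indexed by the subsets of $[d]$. If $\Gamma\subsetneq 2^{[d]}$ is nonempty and closed under taking subsets, then the facets indexed by $\Gamma$ generate a shellable ball, called a \emph{Bier ball} (see Murai \cite{Mu}). Sections~\ref{s:colored} and~\ref{s:ears} prove the following.

\begin{theorem}\label{t:ears}
For $n\ge2$, some linear extension of the weak order on $\MT_n$ can be cut into consecutive segments, one ending at each maximal element of $\le_W$, that generate a convex ear decomposition of $\Delta_n$. The first ear is the boundary of a cross-polytope and the others are Bier balls.

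More generally, every nonempty rank-selected subposet of an open interval of $\Phi_n$ has a convex ear decomposition with ears of this kind.
\end{theorem}

For $n=3$ the two ears are the square $1-12-2-13-1$ and the path $13-3-23-2$. Thus the first ear is not the Coxeter complex, which here is a hexagon.

\begin{corollary}\label{c:h}
Put $d=n-1$. The complex $\Delta_n$ is doubly Cohen--Macaulay, and $(h_0,h_1-h_0,\dots,h_{\lfloor d/2\rfloor}-h_{\lfloor d/2\rfloor-1})$ is an $M$-vector. Moreover
\[
h_S\le h_{S'}\quad\text{whenever } S\subseteq S'\subseteq[d].
\]
Hence $h_i/\binom di$ is weakly increasing for $0\le i\le d$, and $h_i\le h_j$ whenever $i\le j\le d-i$.
\end{corollary}

The monotonicity of $h_S$ has no counterpart for permutations, only one of which has full descent set.

We turn next to the weak order as a poset. Its open intervals in $\symm_n$ are contractible or homotopy equivalent to spheres, by a theorem of Bj\"orner \cite{Bj84}. Hamaker and Reiner \cite[Conj.~8.2]{HR} conjectured the same for $\MT_n$, with a rule for which case occurs. Defant \cite{De} disproved the conjecture, by an interval in $\MT_6$ with M\"obius function $1$ that the rule predicts to be contractible. One might still hope for some restriction on the homotopy types. Sections~\ref{s:sorting} and~\ref{s:universal} show that there is none.

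\begin{theorem}\label{t:universal}
Every nonempty finite simplicial complex is homotopy equivalent to the order complex of an open interval in $(\MT_n,\le_W)$ for some $n$.
\end{theorem}

So the M\"obius function takes every integer value, and every finitely presented group is the fundamental group of an interval.

Finally, \cite[Question~8.1]{HR} asks for inversion sets of monotone triangles that encode $\le_W$ by inclusion. Principal order ideals do this tautologically, so the issue is whether the sets can be small or easy to compute, as they are for permutations. Section~\ref{s:inversions} proves that they cannot be small, and that they cannot be computed in polynomial time unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{t:inv}
\textup{(a)} Let $n\ge12$ and $N=\lfloor n/6\rfloor-1$. If sets $\Inv(T)$ for $T\in\MT_n$ satisfy
$T\le_W T'\Leftrightarrow\Inv(T)\subseteq\Inv(T')$, then one of them has at least $\binom{N}{\lfloor N/2\rfloor}-1$ elements.

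\textup{(b)} Deciding whether two given monotone triangles satisfy $T\le_W T'$ is NP-complete.
\end{theorem}

Section~\ref{s:questions} records what remains open.

\section{Height functions and colored posets}\label{s:colored}

The proof of Theorem~\ref{t:ears} uses a single property of the poset of join-irreducibles of the Bruhat order. This section isolates that property and verifies it.

\begin{definition}
A \emph{colored poset} is a finite poset $\PP$ with a map $c$ from $\PP$ to a nonempty finite set $D$ of colors. For an order ideal $X$, write $X_k=X\cap c^{-1}(k)$, and write $\max X$ for its set of maximal elements. Let $\Delta(\PP)$ be the simplicial complex with facets
\[
F(X)=\{(k,X_k):k\in D\}.
\]
Let $X\pi_k$ be the ideal generated by $X\setminus X_k$, which is the smallest ideal that agrees with $X$ outside the color $k$. Define $\le_W$ and $\Des$ from these operators as before. Then $\Des(X)=c(\max X)$.

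Call $\PP$ \emph{colorful} if every maximal antichain contains elements of every color.
\end{definition}

The shelling theorem of \cite{HR} holds for every colored poset.

\begin{lemma}\label{l:shell}
Let $G$ be a face of $\Delta(\PP)$ with color set $S$. Among the ideals $X$ with $G\subseteq F(X)$ there is a smallest, $X(G)$, and it is the only one with $\Des(X)\subseteq S$. Every linear extension of $\le_W$ shells $\Delta(\PP)$, and $h_S$ is the number of antichains whose set of colors is $S$.
\end{lemma}

\begin{proof}
Let $X(G)$ be the ideal generated by the sets $X_k$, $k\in S$, that $G$ records. It lies in every $X$ with $G\subseteq F(X)$, and so $G\subseteq F(X(G))$. Since an ideal is generated by its maximal elements, such an $X$ equals $X(G)$ exactly when $\Des(X)\subseteq S$. Otherwise choose $k\in\Des(X)\setminus S$, and note that $G\subseteq F(X\pi_k)$. Repeating this gives $X(G)\le_W X$.

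Thus in any linear extension of $\le_W$, the new faces of $F(X)$ are those whose color set contains $\Des(X)$. This is a shelling, so $h_S=\#\{X:\Des(X)=S\}$. Now identify $X$ with the antichain $\max X$.
\end{proof}

The \emph{height function} of a set $M$ is $j\mapsto\#(M\cap[j])$. For sets of equal size, write $M\le L$ for the componentwise order. It holds exactly when the height function of $M$ is pointwise at least that of $L$. Writing $t_k$ for the height function of the row $T_k$, the conditions on a saturated chain in $\Phi_n$ become
\begin{equation}\label{e:height}
t_k(j)-t_k(j-1)\in\{0,1\},\qquad t_k(j)-t_{k-1}(j)\in\{0,1\},
\end{equation}
and $\pi_k$ acts by
\begin{equation}\label{e:pi}
t_k\longmapsto\min(t_{k-1}+1,\;t_{k+1}).
\end{equation}

Fix $I<J$ in $\Phi_n$ with $\#J-\#I\ge2$, and let $D$ be the set of ranks strictly between them. We recall the standard description of the maximal chains of $[I,J]$ as order ideals (compare \cite{LS}). Their arrays $t$ are closed under pointwise minimum and maximum. Let $\hat t$ be the largest, and put
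\[
X(t)=\{(k,j,\ell):t_k(j)\le\ell<\hat t_k(j)\}.
\]
These sets are closed under union and intersection. Suppose $t\ge t'$ and $t\ne t'$. Among the sites $(k,j)$ where they differ, choose one that maximizes $2t_k(j)-k-j$. That function changes by $\pm1$ between neighboring sites, and it is smaller at all four neighbors, since a neighbor with a larger value would also have $t>t'$. So $t_k(j)$ can be decreased by one. Hence every cover relation among the $X(t)$ adds a single element, and by Birkhoff's theorem they are the order ideals of a poset $\PP(I,J)$.

Give $(k,j,\ell)$ the color $k$. Then $X(t)_k$ carries the same information as the row $T_k$. So $\Delta(\PP(I,J))$ is the order complex of the open interval $(I,J)$, inclusion of ideals is Bruhat order, and the two meanings of $\pi_k$ agree. In this language, $\Des(X)=c(\max X)$ is the description of descents by essential cells in \cite[Lemma~3.2]{EKW1}.

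\begin{proposition}\label{p:colorful}
The poset $\PP(I,J)$ is colorful.
\end{proposition}

\begin{proof}
Let $A$ be an antichain with no element of color $k$. We find an element $p$ of color $k$ such that $A\cup\{p\}$ is an antichain. Let $X=X(t)$ be the ideal generated by $A$. Since $k\notin\Des(X)$, we have $t_k=\min(t_{k-1}+1,t_{k+1})$.

The difference $t_{k+1}-t_{k-1}$ goes from $0$ at $j=0$ to $2$ at $j=n$, changing by at most one at each step. Choose $j_0<j_1$ where it equals $0$ and $2$ respectively, such that it equals $1$ in between. Then
\begin{equation}\label{e:cross}
t_k=t_{k+1}\ \text{ on }[j_0,j_1-1],\qquad t_k=t_{k-1}+1\ \text{ on }[j_0+1,j_1].
\end{equation}
The first equation shows that $t_k$ rises from $j_0$ to $j_0+1$, and the second shows that it is constant from $j_1-1$ to $j_1$. So some $j$ with $j_0<j<j_1$ has
\[
t_k(j-1)+1=t_k(j)=t_k(j+1).
\]
By \eqref{e:cross}, decreasing $t_k(j)$ by one preserves \eqref{e:height}. This adds to $X$ an element $p$ of color $k$.

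Removing an element $a\in A$ from $X$ increases one value of $t$ by one, in a row other than $k$. That value is not $t_{k-1}(j)$, because \eqref{e:cross} gives $t_{k-1}(j+1)=t_{k-1}(j)$. It is not $t_{k+1}(j)$, because \eqref{e:cross} gives $t_{k+1}(j-1)=t_{k+1}(j)-1$. So the two changes occur at sites that are not neighbors, and they can be made together. Thus $(X\cup\{p\})\setminus\{a\}$ is an ideal, and $p$ is not above $a$. It is not below $a$ either, since $p\notin X$.
\end{proof}

\section{Ears, and proof of Theorem~\ref{t:ears}}\label{s:ears}

Call an ideal $Y$ \emph{full} if $\Des(Y)=D$. We prove a more general statement than Theorem~\ref{t:ears}.

\begin{theorem}\label{t:general}
Let $\PP$ be colorful. Its ideals have a linear order, extending inclusion, that can be cut into consecutive segments, one ending at each full ideal, which generate a convex ear decomposition of $\Delta(\PP)$. The first ear is the boundary of a cross-polytope and the others are Bier balls.
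\end{theorem}

\begin{proof}
For an ideal $X$ put $X^-=X\setminus\max X$. Note that $X\subseteq X'$ implies $X^-\subseteq X'^-$. Let $Z$ be an ideal of the form $X^-$, and let $M$ be the set of minimal elements of $\PP\setminus Z$. The ideals $X$ with $X^-=Z$ are exactly the sets
\begin{equation}\label{e:class}
Z\cup A,\quad\text{where $A\subseteq M$ and every element of $Z$ lies below an element of $A$,}
\end{equation}
and for these $\max X=A$. At least one such $A$ exists, so $M$ is a maximal antichain. We may therefore fix an element $p_k(Z)\in M$ of each color $k$. Define
\[
\rho(X)=X\cup\{p_k(X^-):k\notin\Des(X)\}.
\]
By \eqref{e:class}, $\rho(X)$ is full and $\rho(X)^-=X^-$. Also $\rho$ fixes every full ideal. The fibers of $\rho$ will be the segments.

\smallskip\noindent
{\sf Step 1: the order.}
The \emph{weight} of a full ideal $Y$ is the sum over $\max Y$ in which the elements $p_k(Y^-)$ count $1$ and all others count $2$. List the full ideals by increasing $\#Y^-$, breaking ties by increasing weight and then arbitrarily. We claim that
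\begin{equation}\label{e:mono}
X\subseteq X'\ \text{ implies that $\rho(X)$ comes no later than $\rho(X')$.}
\end{equation}
This is clear if $X^-\ne X'^-$. Otherwise $\max X\subseteq\max X'$, and we compare $\max\rho(X)$ with $\max\rho(X')$ one color at a time. In a color $k\in\Des(X)$, the first set is contained in the second. In any other color, the first set is $\{p_k(X^-)\}$, the unique nonempty set of least weight. So either $\rho(X)=\rho(X')$ or $\rho(X)$ has smaller weight, proving \eqref{e:mono}. Listing the fibers of $\rho$ in this order, each by increasing cardinality, gives a linear extension of inclusion.

\smallskip\noindent
{\sf Step 2: the ears.}
Fix a full ideal $Y$, put $Z=Y^-$, and choose $q_k\in\max Y$ of each color $k$. The sets
\[
Y_S=Y\setminus\{q_k:k\in S\},\qquad S\subseteq D,
\]
are ideals, and the facets $F(Y_S)$ generate the boundary of a cross-polytope. Let $\Gamma$ consist of those $S$ such that
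\begin{itemize}
\item for each $k\in S$, the only element of color $k$ in $\max Y$ is $p_k(Z)$, and
\item every element of $Z$ lies below an element of $\max Y\setminus\{q_k:k\in S\}$.
\end{itemize}
Then $\Gamma$ contains $\varnothing$ and is closed under taking subsets. By \eqref{e:class},
\[
\rho^{-1}(Y)=\{Y_S:S\in\Gamma\},\qquad\text{and}\qquad \Des(Y_S)=D\setminus S\ \text{ for }S\in\Gamma.
\]
Let $E_Y$ be the complex generated by this fiber. We have $D\in\Gamma$ exactly when $Z=\varnothing$ and $Y=\{p_k(\varnothing):k\in D\}$, that is, when $Y$ is first in the list. So the first $E_Y$ is the whole boundary of the cross-polytope, and all the others are Bier balls.

\smallskip\noindent
{\sf Step 3: the gluing.}
Suppose $Y$ is not first, and let $G$ be a face of $E_Y$. The sets $S$ with $G\subseteq F(Y_S)$ form a Boolean interval $[S_0,S_1]$, where $S_0\in\Gamma$ and $S_1$ contains every color missing from $G$. The face $G$ lies in $\partial E_Y$ exactly when this interval has a cover relation leading out of $\Gamma$, that is, when $S_1\notin\Gamma$.

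By \eqref{e:mono} and Lemma~\ref{l:shell}, the earliest ear containing $G$ is the one indexed by $\rho(X(G))$. If $S_1\in\Gamma$, then $\Des(Y_{S_1})=D\setminus S_1$ lies in the color set of $G$. Thus $X(G)=Y_{S_1}$, and $G$ is in no earlier ear. Conversely, if $G$ is in no earlier ear, then $X(G)=Y_S$ for some $S\in\Gamma\cap[S_0,S_1]$. Minimality of $X(G)$ forces $S=S_1$, so $S_1\in\Gamma$. Hence $E_Y$ meets the earlier ears exactly in $\partial E_Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ears}]
Apply Theorem~\ref{t:general} to $\PP(\varnothing,[n])$, using Proposition~\ref{p:colorful}. A linear extension of Bruhat order also extends $\le_W$, and the triangles with full descent set are the maximal elements of $\le_W$ by \cite[Lemma~6.2]{HR}.

For a nonempty set $R$ of ranks of $(I,J)$, let $\PP_R$ be the subposet of $\PP(I,J)$ formed by the elements with colors in $R$. Its ideals are the intersections of $\PP_R$ with ideals of $\PP(I,J)$, so $\Delta(\PP_R)$ is the rank-selected complex. An antichain missing a color in $R$ can be enlarged by an element of that color, so $\PP_R$ is colorful. Theorem~\ref{t:general} applies again.
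\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:h}]
Swartz \cite[Cor.~3.10 and \S4]{Sw} proved the first two assertions for every complex with a convex ear decomposition. For $k\notin S$, Proposition~\ref{p:colorful} lets us add one element of color $k$ to each antichain with color set $S$. This map is injective, so $h_S\le h_{S\cup\{k\}}$ by Lemma~\ref{l:shell}. Summing over all pairs $(S,k)$ with $\#S=i$ gives $(d-i)h_i\le(i+1)h_{i+1}$, which implies the remaining inequalities.
\end{proof}

\section{Simultaneous sorting}\label{s:sorting}

Let $\pi_i$ act on words of length $r$ by putting the letters in positions $i,i+1$ in weakly increasing order. Let it act on tuples of words by acting on each word. Write $\xx\to\yy$ if the tuple $\yy$ lies in the orbit of $\xx$.

Permutations $w=w_1\cdots w_r$ are written in one-line notation and ordered by right weak order. As usual, $\pi_w$ is the product of the $\pi_i$ along a reduced word for $w$. Thus $\pi_w\pi_j=\pi_{ws_j}$ if $w_j<w_{j+1}$, and $\pi_w\pi_j=\pi_w$ if $j$ is a descent of $w$. Put $L_j(w)=\{w_1,\dots,w_j\}$.

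The first lemma shows that simultaneous sorting takes place inside $\MT_n$.

\begin{lemma}\label{l:embed}
Let $n=(2p-1)r$. There is a map $\Theta$ from $p$-tuples of words of length $r$ to $\MT_n$ with the following properties. If corresponding words of $\xx$ and $\yy$ are rearrangements of each other, then $\Theta(\yy)\le_W\Theta(\xx)$ if and only if $\xx\to\yy$. In that case $\Theta$ is a bijection from $\{\mathbf z:\xx\to\mathbf z\to\yy\}$ to the interval $[\Theta(\yy),\Theta(\xx)]$.
\end{lemma}

\begin{proof}
Standardizing a word, with equal letters numbered from left to right, commutes with $\pi_i$ and is injective on rearrangements of that word. So assume $\xx=(x^1,\dots,x^p)$ consists of permutations.

Cut $[n]$ into $2p-1$ consecutive blocks of size $r$, and put $k=(p-1)r$. For $0\le i\le r$, let row $k+i$ of $\Theta(\xx)$ consist of a translate of $L_i(x^g)$ in block $2g-1$ for each $g$, and a translate of $[r-i]$ in each even block. From one row to the next, an element is added in each odd block and removed from each even block. These changes alternate, so consecutive rows interlace. Rows $k$ and $k+r$ do not depend on $\xx$, and we complete the triangle by fixed rows above and below them.

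At the $j$th point of block $2g-1$, the height of row $k+i$ is $(g-1)r+\#(L_i(x^g)\cap[j])$. At the $j$th point of block $2g$ it is $(g-1)r+\min(i+j,r)$. So \eqref{e:pi} gives
\[
\Theta(\xx)\pi_{k+i}=\Theta(\xx\pi_i)\qquad(1\le i<r).
\]
The operators only lower rows. Hence along a chain between two triangles in the image of $\Theta$, no row outside $k+1,\dots,k+r-1$ can change. The assertions follow.
\end{proof}

For a $j$-subset $M\subseteq[r]$, let $x_M$ be the binary word with zeros in the positions $M$. Write $\varepsilon_j=0^{j-1}10\,1^{r-j-1}$ for the unique unsorted word with $j$ zeros that $\pi_j$ sorts. Part (a) of the next lemma is a form of the lifting property of Bruhat order.

\begin{lemma}\label{l:sort}
Let $M$ be a $j$-subset of $[r]$ with $0<j<r$, and let $w\in\symm_r$.
\begin{itemize}
\item[(a)] The word $x_M\pi_w$ is sorted if and only if $M\le L_j(w)$.
\item[(b)] If $M\le L_j(ws_j)$ and $M\not\le L_j(w)$, then $x_M\pi_w=\varepsilon_j$.
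\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is clear for $w=e$. Otherwise write $w=s_iw'$ with $w'$ shorter, and $x_M\pi_i=x_{M'}$. Let $\mu,\mu',\lambda,\lambda'$ be the height functions of $M,M',L_j(w),L_j(w')$. Away from $i$ we have $\mu=\mu'$ and $\lambda=\lambda'$. At $i$ we have
\[
\mu'(i)=\min(\mu(i-1)+1,\mu(i+1)),\qquad \lambda(i)=\max(\lambda(i-1),\lambda(i+1)-1),
\]
the latter because $i+1$ precedes $i$ in $w$. So each of the conditions $\mu\ge\lambda$ and $\mu'\ge\lambda'$ is equivalent to $\mu\ge\lambda$ away from $i$. Part (a) follows by induction on length.

In (b) the hypotheses force $w_j<w_{j+1}$. By (a), the word $x_M\pi_w$ is unsorted and $\pi_j$ sorts it.
\end{proof}

\begin{definition}
Let $\WW\subseteq\symm_r$ be nonempty. A \emph{test} for $\WW$ is a binary word $x$ such that $x\pi_w$ is the same for all $w\in\WW$. Let $\xx$ be the tuple of all tests, and let $\yy=\xx\pi_w$ for $w\in\WW$. The \emph{closure} of $\WW$ is $\overline\WW=\{v\in\symm_r:\xx\pi_v=\yy\}$.
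\end{definition}

Reversing words and exchanging $0$ with $1$ turns $\pi_i$ into $\pi_{r-i}$. So closure commutes with conjugation by the longest permutation $w_0$. We call this the \emph{mirror symmetry}.

\begin{lemma}\label{l:tests}
Let $v\in\overline\WW$, and let $M$ be a $j$-subset with $0<j<r$.
\begin{itemize}
\item[(a)] If $M\le L_j(w)$ for all $w\in\WW$, then $x_M$ is a test and $M\le L_j(v)$.
\item[(b)] If $M\le L_j(ws_j)$ for all $w\in\WW$, and $M\le L_j(v)$, then $M\le L_j(w)$ for some $w\in\WW$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{l:sort}(a). If the conclusion of (b) fails, then $x_M\pi_w=\varepsilon_j$ for all $w\in\WW$ by Lemma~\ref{l:sort}(b). So $x_M$ is a test and $x_M\pi_v=\varepsilon_j$. But $x_M\pi_v$ is sorted.
\end{proof}

The next lemma lets us build intervals of $\MT_n$ from intervals of $\symm_r$.

\begin{lemma}\label{l:interval}
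Suppose that the elements of $\WW$ have the same positive length, and that
\begin{itemize}
\item[(i)] $\overline\WW=\WW$;
\item[(ii)] if $w,w'\in\WW$ both have a descent at $j$ and $\xx\pi_{ws_j}=\xx\pi_{w's_j}$, then $w=w'$.
\end{itemize}
Then the open interval $(\Theta(\yy),\Theta(\xx))$ is anti-isomorphic to the subposet $\bigcup_{w\in\WW}(e,w)$ of the weak order on $\symm_r$.
\end{lemma}

\begin{proof}
Suppose $\xx\to\mathbf z\to\yy$ with $\mathbf z\ne\yy$. Choose operators $\pi_{i_1},\dots,\pi_{i_\ell}$ that carry $\mathbf z$ to $\yy$, each changing the tuple. If $\xx\pi_v=\mathbf z$, then each factor in $vs_{i_1}\cdots s_{i_\ell}$ must increase the length, and this product lies in $\WW$ by (i). Applying (ii) with $j=i_\ell$ shows that the product does not depend on the choice of $v$. So $v$ is unique, and it lies strictly below an element of $\WW$. Conversely, if $v<w\in\WW$, then $\xx\pi_v\to\yy$, and $\xx\pi_v\ne\yy$ by (i).

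Thus $v\mapsto\xx\pi_v$ is a bijection from $\bigcup_{w\in\WW}[e,w)$ to the set of such $\mathbf z$. If $v\le v'$, then $\xx\pi_v\to\xx\pi_{v'}$. If $\xx\pi_v\to\xx\pi_{v'}$, then $\xx\pi_{v'}=\xx\pi_{v''}$ for some $v''\ge v$, and uniqueness gives $v''=v'$. Now apply Lemma~\ref{l:embed}.
\end{proof}

Our sets $\WW$ will be shuffles of smaller permutations. Cut $[r]$ into consecutive blocks, and let $u$ be a permutation in which the elements of each block appear in increasing order. Call $v$ a \emph{$u$-shuffle} if $v_j$ and $u_j$ lie in the same block for every $j$. Equivalently $v=v'u$, where $v'$ permutes each block $g$ according to some pattern $v^{(g)}$.

\begin{lemma}\label{l:blocks}
\textup{(a)} A permutation $v$ is a $u$-shuffle if and only if $x\pi_v=x\pi_u$ for every word $x=1^i0^{r-i}$ in which $i$ is the last element of a block.

\textup{(b)} Let $v$ be a $u$-shuffle. Let $x$ be a binary word that equals $x'$ on block $g$, with ones before that block and zeros after it. Then $x\pi_v$ is obtained from $x$ by replacing $x'$ with $x'\pi_{v^{(g)}}$ and then permuting the positions by $u$.
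\end{lemma}

\begin{proof}
Suppose $x_a\ge x_b$ whenever $a<b$ and $b$ precedes $a$ in $v$. Then every step of a reduced word for $v$ exchanges the two letters it compares, so $x\pi_v=x_{v_1}\cdots x_{v_r}$. This proves (a). For (b), the lengths add in $v=v'u$, so $\pi_v=\pi_{v'}\pi_u$. The inversions of $u$ join different blocks, so the same observation applies to $u$ and the word $x\pi_{v'}$.
\end{proof}

\section{Proof of Theorem~\ref{t:universal}}\label{s:universal}

Let $K$ be the given complex. Up to homotopy we may assume that its vertex set is $[q]$ with $q\ge2$. We construct one permutation for each vertex, so that the faces of $K$ are the sets of permutations that lie above a common atom of the weak order.

Put $m=q+1$. For $a\in[q]$, let $\gamma^a\in\symm_m$ have first entry $a+1$, last entry $a$, and all other entries in increasing order. It has length $q$, and
\begin{equation}\label{e:gamma}
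L_t(\gamma^a)=[t-1]\cup\{a+1\}\ \text{ for }1\le t\le a,\qquad L_t(\gamma^a)=[t+1]\setminus\{a\}\ \text{ for }a\le t\le q.
\end{equation}

\begin{lemma}\label{l:local}
Every $v$ in the closure of $\{\gamma^1,\dots,\gamma^q\}$ has $v_1>v_m$ and $v_2<\dots<v_{m-1}$.
\end{lemma}

\begin{proof}
Lemma~\ref{l:tests}(a) with $M=[t-1]\cup\{t+1\}$ shows that $L_t(v)\ne[t]$ for all $t\in[q]$. Call $t\in[q]$ \emph{low} if $[t-1]\subseteq L_t(v)$, and \emph{high} if $L_t(v)\subseteq[t+1]$. Clearly $1$ is low and $q$ is high.

For $1<t<q$, take $M=[t-2]\cup\{t,t+2\}$. The set $L_t(\gamma^as_t)$ is $[t-2]\cup\{t,a+1\}$ if $t<a$, and is $L_{t-1}(\gamma^a)\cup\{t+2\}$ if $t\ge a$. So $M\le L_t(\gamma^as_t)$ for all $a$, while \eqref{e:gamma} gives $M\not\le L_t(\gamma^a)$. By Lemma~\ref{l:tests}(b) we have $M\not\le L_t(v)$, which says that $t$ is low or high.

If $t\ge2$ is low, then $t\notin L_t(v)$. So $t-1$ is not high, since otherwise $L_{t-1}(v)=[t-1]$. Hence the low indices form an interval $[\tau]$, and all later indices are high. As the sets $L_t(v)$ are nested, we get $v_1\ge\tau+1$ and $v_2\cdots v_\tau=1\,2\cdots(\tau-1)$. If $\tau=q$, then $v=\gamma^q$. Otherwise the high indices give in the same way $v_m\le\tau+1$ and $v_{\tau+2}\cdots v_{m-1}=(\tau+3)\cdots m$. The remaining entry $v_{\tau+1}$ lies in $\{\tau,\tau+1,\tau+2\}$, and the lemma follows.
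\end{proof}

Take $N\ge2q+4$ such that $N-2$ is at least the number of facets of $K$. Cut $[r]$, where $r=Nm$, into $N$ blocks of size $m$. Call blocks $q+2$ and $q+3$ the \emph{key} blocks. Define maps $a_g:[q]\to[q]$ for $g\in[N]$ as follows. For the key blocks, put $a_{q+2}(z)=z$ and $a_{q+3}(z)=q+1-z$. To each other block $g$ assign a facet $\sigma$ of $K$, using every facet at least once, and put $a_g(z)=\min\sigma$ for $z\in\sigma$ and $a_g(z)=z$ for $z\notin\sigma$. Then:
\begin{itemize}
\item[(K1)] A nonempty subset of $[q]$ is a face of $K$ if and only if some $a_g$ is constant on it.
\item[(K2)] If $a_g(z)\le a_g(z')$ for both key blocks $g$, then $z=z'$.
\end{itemize}

Given patterns $v^{(1)},\dots,v^{(N)}\in\symm_m$, write $\en{g,t}=(g-1)m+v^{(g)}_t$, and abbreviate $\alpha_g=\en{g,1}$ and $\beta_g=\en{g,m}$. Form a permutation $v\in\symm_r$ by concatenating three words:
\[
\begin{array}{ll}
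\text{left:}&\alpha_2,\dots,\alpha_{N-q},\ \en{1,1},\alpha_{N-q+1},\ \en{1,2},\alpha_{N-q+2},\ \dots,\ \en{1,q},\alpha_N;\\[3pt]
\text{middle:}&\en{2,2},\dots,\en{2,q},\ \en{3,2},\dots,\en{3,q},\ \dots,\ \en{N-1,2},\dots,\en{N-1,q};\\[3pt]
\text{right:}&\beta_1,\en{N,2},\ \beta_2,\en{N,3},\ \dots,\ \beta_q,\en{N,m},\ \beta_{q+1},\dots,\beta_{N-1}.
\end{array}
\]
These permutations are exactly the $u$-shuffles, where $u$ is the one in which every pattern is the identity. Let $w^z$ be the $u$-shuffle with patterns $\gamma^{a_g(z)}$, and put
\[
\WW=\{w^1,\dots,w^q\}.
\]
Its elements are distinct and have the same length.

The mirror symmetry fixes $u$, reverses the order of the blocks, and sends $\gamma^a$ to $\gamma^{m-a}$. The next two proofs use only (K2) and the fact that the key blocks satisfy $q+2\le g\le N-q-1$. Both are preserved by the symmetry, so each argument about the left word has a mirror image for the right word.

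\begin{lemma}\label{l:closed}
One has $\overline\WW=\WW$.
\end{lemma}

\begin{proof}
Let $v\in\overline\WW$. By Lemma~\ref{l:blocks}(a), it is a $u$-shuffle. By Lemma~\ref{l:blocks}(b), each test for $\{\gamma^1,\dots,\gamma^q\}$ extends in any block to a test for $\WW$, and each pattern $v^{(g)}$ lies in the closure of $\{\gamma^1,\dots,\gamma^q\}$. So $v^{(g)}$ satisfies the conclusion of Lemma~\ref{l:local}.

\begin{quote}
{\bf Claim.} Let $t\in[q]$, and let $P\le L_t(v^{(1)})$ be a $t$-subset of $[m]$. If $t\ge2$, assume that its $t-1$ smallest elements form a set $\le[t-2]\cup\{t\}$. Then some $z$ has
\[
P\le L_t(\gamma^{a_1(z)})\qquad\text{and}\qquad v^{(g)}_1\le a_g(z)+1\ \text{ for }2\le g<N-q+t.
\]
\end{quote}

To see this, let $j$ be the position of $\en{1,t}$ and put $h=N-q+t$. Let $M$ consist of $P$ and the entries $\alpha_2,\dots,\alpha_{h-1}$ of $v$, so that $M\le L_j(v)$. For every $z$, the set $L_j(w^zs_j)$ consists of $L_{t-1}(\gamma^{a_1(z)})$ and one element from each of the blocks $2,\dots,h$. The $t-1$ smallest elements of $M$ are bounded by $L_{t-1}(\gamma^{a_1(z)})$, by \eqref{e:gamma} and the assumption on $P$. Each remaining element of $M$ is compared with an element of the next block. So $M\le L_j(w^zs_j)$ for all $z$. Lemma~\ref{l:tests}(b) gives a $z$ with $M\le L_j(w^z)$, and reading this inequality block by block proves the Claim.

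\smallskip\noindent
{\sf The inner blocks.}
The Claim with $t=q$ and $P=[q]$ gives a vertex $z$, and its mirror image gives a vertex $z'$, such that
\[
a_g(z')\le v^{(g)}_m\le v^{(g)}_1-1\le a_g(z)\qquad(1<g<N).
\]
By (K2) we have $z=z'$. So equality holds throughout, and $v^{(g)}=\gamma^{a_g(z)}$ for $1<g<N$.

\smallskip\noindent
{\sf The outer blocks.}
Put $t=a_1(z)$ and $P_0=[t-1]\cup\{t+1\}=L_t(\gamma^t)$. Since $v^{(1)}_1>v^{(1)}_m$, the set $L_t(v^{(1)})$ is not $[t]$, so it is at least $P_0$. Suppose it is strictly larger. Then it is at least some upper cover $P$ of $P_0$, and the only possible covers are $[t-2]\cup\{t,t+1\}$ and $[t-1]\cup\{t+2\}$. The Claim applies to either one. The vertex that it produces equals $z$, by (K2) and the known patterns in the key blocks. This gives $P\le P_0$, a contradiction.

So $L_t(v^{(1)})=P_0$. Now $v^{(1)}_1\in P_0$ exceeds $v^{(1)}_m\notin P_0$, which forces $v^{(1)}_1=t+1$ and $v^{(1)}_m=t$. Thus $v^{(1)}=\gamma^{a_1(z)}$. The mirror argument treats block $N$, and so $v=w^z$.
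\end{proof}

\begin{lemma}\label{l:memory}
The set $\WW$ satisfies condition \textup{(ii)} of Lemma~\ref{l:interval}.
\end{lemma}

\begin{proof}
Let $j$ be a descent of $w^z$, and suppose $\xx\pi_{w^zs_j}=\xx\pi_{w^{z'}s_j}$. The middle word of $w^z$ is increasing. So up to mirror symmetry, position $j$ holds $\alpha_h$ for some $h\ge N-q$, and position $j+1$ holds an element of block $1$ or $2$. Form $M$ from $L_j(w^zs_j)$ by replacing its elements in each non-key block with the same number of smallest elements of that block.

Let $w\in\WW$. Then $M$ has as many elements as $L_j(w)$ in each block, except for one more in block $1$ or $2$ and one fewer in block $h$. In a non-key block the elements of $M$ come first, so there its height function is at least that of $L_j(w)$. The same holds in a key block, because $M$ enters that block ahead by one and $L_j(w)$ has only one element in it. So $M\le L_j(w)$ for all $w\in\WW$, and $x_M$ is a test.

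Since $M\le L_j(w^zs_j)$, the word $x_M\pi_{w^zs_j}=x_M\pi_{w^{z'}s_j}$ is sorted. Hence $M\le L_j(w^{z'}s_j)$. These two sets have equally many elements in each block, so $a_g(z)\le a_g(z')$ for both key blocks. By (K2), $z=z'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:universal}]
By Lemmas~\ref{l:interval}, \ref{l:closed} and~\ref{l:memory}, it suffices to show that the order complex of $\bigcup_z(e,w^z)$ is homotopy equivalent to $K$. It is covered by the order complexes of the intervals $(e,w^z)$.

An atom $s_i$ lies below $w^z$ exactly when $i+1$ precedes $i$ in $w^z$. Within block $g$, this happens only for $i=(g-1)m+a_g(z)$. It never happens for $i=gm$. Indeed, $gm=\en{g,t}$ for some $t\le q$, and $gm+1=\en{g+1,t'}$ for some $t'\ge2$, while $\en{g,q}$ precedes $\en{g+1,2}$.

So the atoms below $w^z$ are $N$ commuting transpositions, whereas $w^z$ has length at least $qN>N$. Thus $w^z$ is not the longest element of a parabolic subgroup, and Bj\"orner's theorem \cite[Thm.~6]{Bj84} says that $(e,w^z)$ is then contractible. For $\sigma\subseteq[q]$ with $\#\sigma\ge2$,
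\[
\bigcap_{z\in\sigma}(e,w^z)=\Bigl(e,\ \bigwedge_{z\in\sigma}w^z\Bigr]
\]
is either empty or has a top element. It is nonempty exactly when these $w^z$ lie above a common atom. By (K1), that happens exactly when $\sigma\in K$. So all nonempty intersections in the cover are contractible and its nerve is $K$. The nerve theorem \cite[Thm.~10.6]{Bj95} completes the proof.
\end{proof}

\section{Inversion sets, and proof of Theorem~\ref{t:inv}}\label{s:inversions}

\begin{proof}[Proof of Theorem~\ref{t:inv}(a)]
Appending a row embeds $(\MT_n,\le_W)$ in $(\MT_{n+1},\le_W)$. So assume $n=3r$ with $r=2N+2$, and put $j=N+1$. Let $\mathcal L$ be the family of sets that consist of $1$ and one element from each pair $\{2g,2g+1\}$, $g\in[N]$, with the larger element chosen exactly $\lfloor N/2\rfloor$ times. Distinct members of $\mathcal L$ are incomparable.

For $L\in\mathcal L$, let $w^L$ list $L$ in decreasing order and then its complement in decreasing order. Then $L_j(w^Ls_j)=(L\setminus\{1\})\cup\{r\}$ is above every $M\in\mathcal L$. Define
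\[
T_M=\Theta(w_0,\,x_M),\qquad T'_L=\Theta(w_0\pi_{w^L},\,\varepsilon_j).
\]
The word $w_0\pi_v$ determines $v$. So $T'_L\le_W T_M$ if and only if $x_M\pi_{w^L}=\varepsilon_j$. By Lemma~\ref{l:sort}, this holds if and only if $M\ne L$.

Choose $e_L\in\Inv(T'_L)\setminus\Inv(T_L)$ for each $L$. Then $e_L\in\Inv(T_M)$ exactly when $L\ne M$. So the $e_L$ are distinct, and each $\Inv(T_M)$ contains all but one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:inv}(b)]
A reduced word is a certificate, so the problem is in NP. We reduce from the NP-complete problem \cite[SP4]{GJ} of $2$-coloring the vertex set $[N]$ of a hypergraph so that no edge is monochromatic.

Put $r=3N+4$. Cut $[r]$ into the blocks $\{1\}$ and $\{2\}$, then $N$ blocks of size three numbered by $[N]$, then $\{r-1\}$ and $\{r\}$. Let $\alpha_g,\mu_g,\beta_g$ denote the elements of the $g$th triple, in the order given by a pattern $v^{(g)}\in\symm_3$. The permutations
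\[
v=\alpha_1,\dots,\alpha_N,\ 1,\ r-1,\ \mu_1,\dots,\mu_N,\ 2,\ r,\ \beta_1,\dots,\beta_N
\]
are the $u$-shuffles for a permutation $u$ that is fixed by the mirror symmetry. We list words $x$, each with a target value for $x\pi_v$.

First take the words of Lemma~\ref{l:blocks}(a), whose targets say that $v$ is a $u$-shuffle. Next take the words of Lemma~\ref{l:blocks}(b) for $x'=101$ and $x'=010$ in every triple, with the targets saying that $x'\pi_{v^{(g)}}$ is sorted. These hold exactly when every $v^{(g)}$ lies in $\{231,312,321\}$.

Finally put $j=N+1$. For each edge $C$, let $M$ consist of $1$, the largest element of each triple in $C$, and the smallest element of every other triple. Take the word $x_M$ with target $\varepsilon_j$. Since $M\le L_j(vs_j)$ always holds, Lemma~\ref{l:sort} shows that this target is met exactly when $M\not\le L_j(v)$, that is, when some $g\in C$ has $v^{(g)}=231$. Take also the mirror image of this condition, with the triples of $C$ kept in place. It says that some $g\in C$ has $v^{(g)}=312$.

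Some $v$ meets all the targets if and only if the hypergraph has a proper $2$-coloring. The map $\Theta$ turns the list of words and the list of targets into two monotone triangles in polynomial time, and Lemma~\ref{l:embed} finishes the reduction.
\end{proof}

\section{Remaining questions}\label{s:questions}

Hamaker and Reiner \cite[Questions~6.4, 6.5]{HR} ask whether the $h$-polynomial of $\Phi_n$ is real-rooted, or at least unimodal, and which of its coefficients is largest. Corollary~\ref{c:h} proves that the coefficients increase up to the middle and that a largest one lies in the upper half. It does not settle either question.

Theorem~\ref{t:ears} concerns type $A$ only. Defant's shelling theorem covers all finite types, in some of which the MacNeille completion is not distributive, so that Theorem~\ref{t:general} does not apply.

\begin{question}
Does the MacNeille complex \cite{De} of every finite Coxeter group have a convex ear decomposition?
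\end{question}

\end{document}
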